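\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\cd}{\slashed{\mathbf{c}}}
\newcommand{\Dirac}{\mathsf{D}}
\newcommand{\sD}{\slashed{\mathsf{D}}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\uu}{\mathsf{u}}
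\newcommand{\bb}{\mathsf{b}}
\newcommand{\INT}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\hn}{\widehat{\nabla}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}

\title{A Short Proof of the Comparison Theorem for the Supersymmetric Path Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hanisch and Ludewig showed that the loop space Chern character of a compact spin manifold equals a Wiener integral of iterated Stratonovich integrals, on every chain in which no two neighbouring forms both have degree greater than one. We give a short, self-contained proof. The Chern character comes from the corner entry of the heat kernel of one triangular operator, and the stochastic integrand is the corner entry of the transport of one triangular connection. Completing a square identifies the two.
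\end{abstract}

\section{Introduction}

A few years ago, G\"uneysu and Ludewig \cite{GL} attached to every compact spin manifold $X$ a Chern character $\Ch_\Dirac$, a functional on chains $(\vartheta_1,\dots,\vartheta_N)$ of differential forms. Its value is a sum of heat operator integrals, one for each way of dividing the chain into blocks of length one and two.

Supersymmetric quantum mechanics suggests a second functional. The extended iterated integral map $\rho$ of Chen and Getzler-Jones-Petrack \cite{Chen,GJP} turns a chain into a differential form on the loop space of $X$, and the formal proofs of the index theorem by Atiyah and Bismut \cite{Atiyah,Bismut} call for an integral of such forms. Hanisch and Ludewig \cite{HL} defined such an integral $\INT$ using the Wiener measure. Their main theorem states that
\begin{equation}\label{Intro}
 \Ch_\Dirac(\vartheta_1,\dots,\vartheta_N)=\INT\bigl(\rho(\vartheta_1,\dots,\vartheta_N)\bigr)
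\end{equation}
if, of any two neighbours in the chain, at least one has degree at most one in the sense of Thm.~\ref{Main} below. This note gives a simpler proof, under the same hypothesis and in all dimensions.

\paragraph{Idea of the proof.}
We write the chain along the superdiagonal of an $(N+1)\times(N+1)$ matrix. The left side of \eqref{Intro} is then read off from the upper right corner of a heat operator $e^{-\FF}$. The integrand on the right side is the upper right corner of the transport defined by a connection $\nabla+A$ and a potential $V$. The link between them is the identity
\begin{equation}\label{IntroSquare}
 -\FF=\frac12\sum_j(\nabla_j+A_j)^2+V.
\end{equation}
On the diagonal this is the Lichnerowicz formula. On the next two diagonals it follows from the Clifford relations, and the degree hypothesis enters only on the second. The Feynman-Kac formula for the right side of \eqref{IntroSquare} is obtained by using the Stratonovich product rule twice. We pass from paths to loops by cutting each loop in half.

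\paragraph{Earlier work.}
The proof in \cite[\S\S4.2--4.3]{HL} converts a system of iterated integrals to It\^o form, applies It\^o's formula to a second system coming from the Duhamel expansion, and matches the two in a telescoping sum. Boldt and G\"uneysu \cite{BG} treat a single first order insertion by Berezin integration. G\"uneysu and Miehe \cite{GM} extend this to all chains. They realize each Duhamel term by a semigroup with Grassmann variables and obtain a sum of iterated It\^o integrals over ordered partitions; to reach \eqref{Intro}, that sum still has to be converted to Stratonovich form. The proof below never expands either side, so it needs no telescoping, partitions or Grassmann variables. It quotes no Feynman-Kac formula, and the only outside results it uses are the standard ones stated in \S\ref{Prelim}.

The ingredients are classical, and our contribution is their combination. Viewing iterated integrals as the transport of a nilpotent connection is due to Chen \cite{Chen}; for Brownian paths compare \cite{GNW}. Block triangular exponentials were used for Duhamel integrals by Van Loan \cite{VanLoan}, and enlarging the bundle is also the idea behind \cite{BG,GM}. That first order terms can be absorbed into a connection \cite[Prop.~2.5]{BGV}, whose Feynman-Kac formula is known \cite[\S8]{Norris}, is pointed out in \cite{BG}; a twisted connection also appears in \cite[\S5]{HL}, for Bismut-Chern characters. Identity \eqref{IntroSquare} is a relative of the Lichnerowicz formulas for superconnections \cite{Getzler,AT}, and its entries are the Clifford identities found in \cite{BG,HL}. Working on the spin bundle follows \cite{HL}. Halving the loop is the familiar device of computing a trace from two Hilbert-Schmidt kernels.

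\medskip

After fixing notation in \S\ref{Prelim}, we define the Chern character in \S\ref{SecChern}. The path integral is defined and \eqref{Intro} is proved in \S\ref{SecPath}. In \S\ref{SecIter}, which the proof does not use, we check that the path integral of a chain depends only on the associated form on the loop space. References to \cite{HL} are to the arXiv version.

\tableofcontents

\section{Preliminaries}\label{Prelim}

This section fixes conventions and lists the facts we take from the literature. Throughout, $X$ is a compact Riemannian spin manifold of dimension $n$, without boundary.

\subsection{Spin geometry}

\paragraph{The spinor bundle.}
Let $P\to X$ be the principal $\Spin_n$-bundle, and let $\Sigma=P\times_{\Spin_n}\Cl_n$ be the real spinor bundle, where $e_j^2=-1$ in $\Cl_n$. A point $u\in P_x$ gives isometries $\R^n\to T_xX$ and $\Cl_n\to\Sigma_x$, both written $u$. We regard spinors and forms as equivariant functions on $P$ with values in $\Cl_n$ and $\Lambda\R^n$. Covariant differentiation is then given by the horizontal vector fields $\nabla_1,\dots,\nabla_n$ on $P$, where $\nabla_j$ projects to $ue_j$. We write $\iota_j$ for contraction with $e_j$.

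The rescaled Clifford multiplication is given by $\cd(e_{i_1}\wedge\dots\wedge e_{i_k})=2^{-k/2}e_{i_1}\cdots e_{i_k}$ for distinct indices. For $v\in\R^n$ and homogeneous $\alpha\in\Lambda\R^n$, the Clifford relations read
\begin{align}
 \cd(v)\cd(\alpha)&=\cd(v\wedge\alpha)-\tfrac12\cd(\iota_v\alpha),\label{Left}\\
 (-1)^{|\alpha|}\cd(\alpha)\cd(v)&=\cd(v\wedge\alpha)+\tfrac12\cd(\iota_v\alpha),\label{Right}
\end{align}
as one sees on monomials. The exterior derivative is $d=\sum_je_j\wedge\nabla_j$, and the rescaled Dirac operator is $\sD=\sum_j\cd(e_j)\nabla_j$. The Lichnerowicz formula \cite[Thm.~3.52]{BGV} states that
\begin{equation}\label{Lich}
 H:=\sD^2=-\frac12\sum_j\nabla_j^2+\frac18\scal.
\end{equation}

An endomorphism of $\Sigma_x$ that commutes with the right $\Cl_n$-action has the form $\cd(\alpha)$. Its supertrace $\str\cd(\alpha)$ is the coefficient of the volume form in $\alpha$. For an operator that commutes with this action and has a smooth kernel $k$, put $\Str=\int_X\str k(x,x)\,\dd x$.

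\paragraph{Heat kernels.}
Let $E=\Sigma^{N+1}$, and let $\LL$ be a differential operator on $E$ that differs from $\frac12\sum_j\nabla_j^2$ by terms of order at most one. It need not be symmetric. For each smooth section $\psi$, the equation $\partial_tf=\LL f$, $f(0)=\psi$, has a unique smooth solution $e^{t\LL}\psi$ on $[0,\infty)\times X$. The operators $e^{t\LL}$ form a semigroup and have smooth kernels $e^{t\LL}(x,y)$ for $t>0$ \cite[Ch.~2]{BGV}.

\subsection{The Wiener measure}\label{SecWiener}

\paragraph{Paths and loops.}
Let $p_t(x,y)$ be the transition density of Brownian motion on $X$, with generator one half of the Laplacian. Let $\WW^{x,y}_t$ be $p_t(x,y)$ times the law of the Brownian bridge from $x$ to $y$ in time $t$, and let $\PP_x$ be the law of Brownian motion from $x$ up to time $1/2$. We identify a loop $\gamma$ of duration one with its pair of halves $(\gamma^-,\gamma^+)$. Comparing finite-dimensional distributions gives
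\begin{equation}\label{Split}
 \PP_x=\int_X\WW^{x,y}_{1/2}\,\dd y,\qquad
 \WW^{x,x}_1=\int_X\WW^{x,y}_{1/2}\otimes\WW^{y,x}_{1/2}\,\dd y.
\end{equation}
Put $\PP=\int_X\PP_x\,\dd x$ and $\WW=\int_X\WW^{x,x}_1\,\dd x$. By \eqref{Split}, each half of the loop has under $\WW$ the distribution
\begin{equation}\label{Half}
 p_{1/2}(\gamma_{1/2},\gamma_0)\,\PP(\dd\gamma),
\end{equation}
whose density with respect to $\PP$ is bounded.

\paragraph{Stochastic integrals.}
A continuous semimartingale $\xx$ in $X$ has a horizontal lift $\uu$ to $P$ and an anti-development $\bb$ in $\R^n$, with
\[
 \dd f(\uu_t)=\sum_j(\nabla_jf)(\uu_t)*\dd\bb^j_t\qquad\text{for } f\in C^\infty(P).
\]
Here $*\dd$ is the Stratonovich differential. If $\xx$ is a Brownian motion, so is $\bb$ \cite[Ch.~2--3]{Hsu}. Two more facts are needed, already to define the path integral.
\begin{enumerate}
\item[(a)] The Brownian bridge is a semimartingale up to and including its terminal time \cite{BismutBook,Gueneysu}.
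\item[(b)] Consider a linear Stratonovich equation driven by $\bb$ and $t$, whose coefficients are smooth functions of $\uu_t$. Its solution, together with $\uu$, is the limit in probability as $m\to\infty$ of the solutions of the corresponding ordinary equations along the piecewise geodesic through the points $\xx_{i/2^m}$ \cite[Ch.~VII--VIII]{Emery}.
\end{enumerate}
By dominated convergence, (b) also gives convergence in measure for $\PP$ and $\WW$. We may thus regard the solutions as Borel functions of the path, defined almost everywhere.

\section{The Chern character}\label{SecChern}

Here we recall the definition of $\Ch_\Dirac$ in the form used in \cite[\S3.3]{HL}, and write it as a matrix entry.

\paragraph{Definition.}
Fix a chain $(\vartheta_1,\dots,\vartheta_N)$, where $\vartheta_a=\vartheta_a'+dt\wedge\vartheta_a''$ with $\vartheta'_a,\vartheta''_a\in\Omega(X)$. Put $F(\emptyset)=H$ and
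\begin{align*}
 F(\vartheta)&=\cd(d\vartheta')-[\sD,\cd(\vartheta')]-\cd(\vartheta''),\\
 F(\vartheta_1,\vartheta_2)&=(-1)^{|\vartheta_1'|}\bigl(\cd(\vartheta_1'\wedge\vartheta_2')-\cd(\vartheta_1')\cd(\vartheta_2')\bigr),
\end{align*}
and let $F$ vanish on longer chains. The commutator is graded, and formulas for homogeneous forms are extended linearly. Define operators on smooth spinors by $\Phi_t(\emptyset)=e^{-tH}$ and
\begin{equation}\label{Duhamel}
 \Phi_t(\vartheta_1,\dots,\vartheta_N)=-\sum_{k=1}^N\int_0^te^{-(t-s)H}F(\vartheta_1,\dots,\vartheta_k)\,\Phi_s(\vartheta_{k+1},\dots,\vartheta_N)\,\dd s.
\end{equation}
The \emph{Chern character} is $\Ch_\Dirac(\vartheta_1,\dots,\vartheta_N)=\Str\Phi_1(\vartheta_1,\dots,\vartheta_N)$.

\paragraph{The Chern character as a corner entry.}
Number the summands of $E=\Sigma^{N+1}$ by $0,\dots,N$. Let $\FF$ be the upper triangular operator on $E$ with entries
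\[
 \FF_{ab}=F(\vartheta_{a+1},\dots,\vartheta_b),\qquad a\le b.
\]
Its diagonal entries are $H$, and the others have order at most one, so $e^{-t\FF}$ is defined. The last column $\phi_a=(e^{-t\FF})_{aN}$ satisfies
\[
 (\partial_t+H)\phi_a=-\sum_{b>a}\FF_{ab}\phi_b,\qquad \phi_a(0)=\delta_{aN}.
\]
Duhamel's formula turns this into \eqref{Duhamel}, so $\phi_a=\Phi_t(\vartheta_{a+1},\dots,\vartheta_N)$. In particular $\Phi_1$ has a smooth kernel, and
\begin{equation}\label{ChCorner}
 \Ch_\Dirac(\vartheta_1,\dots,\vartheta_N)=\int_X\str\bigl(e^{-\FF}(x,x)_{0N}\bigr)\,\dd x.
\end{equation}

\section{The path integral}\label{SecPath}

We now define the path integral, prove the Feynman-Kac formula that evaluates it, and compare the result with \eqref{ChCorner}.

\subsection{Definition of the path integral}

Along a semimartingale $\xx$, define $\Cl_n$-valued processes by $Q^0=1$ and
\begin{equation}\label{Q}
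 \dd Q^a_t=Q^{a-1}_t\Bigl(\cd(\vartheta''_a)(\uu_t)\,\dd t-\sum_j\cd(\iota_j\vartheta'_a)(\uu_t)*\dd\bb^j_t\Bigr),\qquad Q^a_0=0,
\end{equation}
for $1\le a\le N$. Put
\[
 \tilde q(\vartheta_1,\dots,\vartheta_N)=\uu_0Q^N_1\uu_1^{-1},\qquad
 S_t=\exp\Bigl(-\frac18\int_0^t\scal(\xx_s)\,\dd s\Bigr).
\]
Since $\uu_s\uu_t^{-1}$ is stochastic parallel transport, $\tilde q$ is the iterated Stratonovich integral of \cite[\S4.1]{HL}.

\begin{definition}[The path integral]
The \emph{path integral} of the chain is
\begin{equation}\label{DefI}
 \INT(\vartheta_1,\dots,\vartheta_N)=\int S_1\str\tilde q(\vartheta_1,\dots,\vartheta_N)\,\dd\WW.
\end{equation}
\end{definition}

This is the number denoted $\INT(\rho(\vartheta_1,\dots,\vartheta_N))$ in \cite{HL}; see \S\ref{SecIter}. There the integral against $\WW^{x,x}_1$ is written as a conditional expectation, which is to be given total mass $p_1(x,x)$, as in \cite[\S2]{Survey}. Integrability is proved along with the theorem.

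\subsection{A Feynman-Kac formula}

Let $A\in\Omega^1(X,\End E)$ and $V\in C^\infty(X,\End E)$ be arbitrary. View $V$ and $A_j=A(ue_j)$ as matrix-valued functions on $P$, and put
\begin{equation}\label{DefL}
 \hn_j=\nabla_j+A_j,\qquad \LL=\frac12\sum_j\hn_j^2+V.
\end{equation}
Along a semimartingale $\xx$ on $[0,t]$, solve
\begin{equation}\label{Z}
 \dd Z_s=\sum_jZ_sA_j(\uu_s)*\dd\bb^j_s+Z_sV(\uu_s)\,\dd s,\qquad Z_0=1.
\end{equation}
The \emph{transport} along $\xx$ is the map $U=\uu_0Z_t\uu_t^{-1}:E_{\xx_t}\to E_{\xx_0}$. By equivariance it does not depend on the choice of $\uu_0$.

\begin{proposition}[Feynman-Kac formula]\label{FK}
The transport around loops is $\WW$-integrable, and for almost every $x\in X$,
\[
 \int U\,\dd\WW^{x,x}_1=e^{\LL}(x,x).
\]
\end{proposition}

\begin{proof}
\emph{Free paths.} Let $\xx$ be a Brownian motion from $x$, run up to time $t=1/2$. Let $f$ be a smooth function on $[0,t]\times P$, with vector or matrix values, evaluated at $(s,\uu_s)$. The Stratonovich product rule gives
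\[
 \dd(Zf)=\sum_jZ\,\hn_jf*\dd\bb^j+Z(\partial_s+V)f\,\dd s.
\]
The same rule, applied to $\hn_jf$, shows that $\dd(Z\hn_jf)\,\dd\bb^j=Z\hn_j^2f\,\dd s$. The It\^o form of the equation is therefore
\begin{equation}\label{Ito}
 \dd(Zf)=\sum_jZ\,\hn_jf\,\dd\bb^j+Z(\partial_s+\LL)f\,\dd s.
\end{equation}

For $f=1$, this is a linear It\^o equation for $Z$, with bounded coefficients because $P$ is compact. So for a constant $C$ independent of $x$, the process $e^{-Cs}|Z_s|^2$ is a nonnegative local supermartingale, where $|\cdot|$ is the Hilbert-Schmidt norm. Hence $\mathbb{E}|Z_s|^2$ is bounded uniformly in $x$ and $s\le t$. In particular $|U|\in L^2(\PP)$.

For $f=e^{(t-s)\LL}\psi$, with $\psi$ a smooth section of $E$, the drift in \eqref{Ito} vanishes. By the bound just proved, $Zf$ is a martingale, so
\[
 \int U\psi(\xx_{1/2})\,\dd\PP_x=(e^{\LL/2}\psi)(x).
\]
As $\psi$ is arbitrary, the first identity in \eqref{Split} gives
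\begin{equation}\label{Kernel}
 \int U\,\dd\WW^{x,y}_{1/2}=e^{\LL/2}(x,y)\qquad\text{for almost all }(x,y).
\end{equation}

\emph{Loops.} Along a piecewise smooth loop, \eqref{Z} is an ordinary differential equation, and
\begin{equation}\label{Mult}
 U(\gamma)=U(\gamma^-)\,U(\gamma^+).
\end{equation}
Apply this to the geodesic interpolations of a continuous loop. By \S\ref{SecWiener}(b) and \eqref{Half}, all three terms converge in $\WW$-measure to their stochastic versions, so \eqref{Mult} holds $\WW$-almost everywhere. By \eqref{Half} again, both factors lie in $L^2(\WW)$, so $U$ is integrable. Fubini's theorem, the second identity in \eqref{Split} and \eqref{Kernel} now give, for almost every $x$,
\[
 \int U\,\dd\WW^{x,x}_1=\int_Xe^{\LL/2}(x,y)\,e^{\LL/2}(y,x)\,\dd y=e^{\LL}(x,x).\qedhere
\]
\end{proof}

\subsection{Comparison of path integral and Chern character}

\begin{theorem}[{Hanisch-Ludewig \cite[Thm.~4.10]{HL}}]\label{Main}
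Suppose that for each $1\le a<N$, at least one of the forms $\vartheta'_a$ and $\vartheta'_{a+1}$ has degree at most one. Then
\[
 \Ch_\Dirac(\vartheta_1,\dots,\vartheta_N)=\INT(\vartheta_1,\dots,\vartheta_N).
\]
\end{theorem}

We choose the matrices $A_j$ and $V$ by
\begin{equation}\label{Choice}
 (A_j)_{a-1,a}=-\cd(\iota_j\vartheta'_a),\qquad V_{a-1,a}=\cd(\vartheta''_a),\qquad V_{aa}=-\tfrac18\scal,
\end{equation}
with all other entries zero.

\begin{lemma}[Completing the square]\label{Square}
Under the hypothesis of Thm.~\ref{Main}, the operator \eqref{DefL} for the choice \eqref{Choice} is $\LL=-\FF$.
\end{lemma}

\begin{proof}
Expanding \eqref{DefL} gives
\[
 \LL=\frac12\sum_j\nabla_j^2+V+\sum_j\Bigl(A_j\nabla_j+\frac12(\nabla_jA_j)\Bigr)+\frac12\sum_jA_j^2.
\]
Both $\LL$ and $-\FF$ vanish outside the diagonal and the first two superdiagonals. On the diagonal they agree by \eqref{Lich}.

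For the entry $(a-1,a)$, put $\alpha=\vartheta'_a$. By \eqref{Left} and \eqref{Right}, $[\cd(e_j),\cd(\alpha)]=-\cd(\iota_j\alpha)$. The Leibniz rule and \eqref{Left} then give
\begin{align*}
 [\sD,\cd(\alpha)]&=\sum_j\Bigl(\cd(e_j)\cd(\nabla_j\alpha)-\cd(\iota_j\alpha)\nabla_j\Bigr)\\
 &=\cd(d\alpha)-\sum_j\Bigl(\frac12\cd(\iota_j\nabla_j\alpha)+\cd(\iota_j\alpha)\nabla_j\Bigr).
\end{align*}
This says that $-F(\vartheta_a)=\LL_{a-1,a}$.

For the entry $(a-1,a+1)$, put also $\beta=\vartheta'_{a+1}$. We need
\[
 (-1)^{|\alpha|}\bigl(\cd(\alpha)\cd(\beta)-\cd(\alpha\wedge\beta)\bigr)=\frac12\sum_j\cd(\iota_j\alpha)\cd(\iota_j\beta).
\]
If $\alpha$ or $\beta$ has degree zero, both sides vanish. If $\alpha$ has degree one, this is \eqref{Left}. If $\beta$ has degree one, it is \eqref{Right}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Main}]
By \eqref{Q} and \eqref{Choice}, the row $S_t\,(Q^0_t,\dots,Q^N_t)$ solves \eqref{Z} with initial value $(1,0,\dots,0)$. It is therefore the top row of $Z_t$, and so $U_{0N}=S_1\,\tilde q(\vartheta_1,\dots,\vartheta_N)$. By Prop.~\ref{FK}, Lemma~\ref{Square} and \eqref{ChCorner},
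\[
 \INT(\vartheta_1,\dots,\vartheta_N)=\int\str U_{0N}\,\dd\WW
 =\int_X\str\bigl(e^{-\FF}(x,x)_{0N}\bigr)\,\dd x=\Ch_\Dirac(\vartheta_1,\dots,\vartheta_N).\qedhere
\]
\end{proof}

\begin{remark}
For an arbitrary chain, the proof of Lemma~\ref{Square} gives $-\FF=\LL+R$, where the only nonzero entries of $R$ are
\[
 R_{a-1,a+1}=-F(\vartheta_a,\vartheta_{a+1})-\frac12\sum_j\cd(\iota_j\vartheta'_a)\cd(\iota_j\vartheta'_{a+1}).
\]
This has order zero. So $\Ch_\Dirac=\int\str U_{0N}\,\dd\WW$ holds for every chain, if $U$ is formed with the potential $V+R$. This makes \cite[Remark~4.11]{HL} precise; an It\^o formula for all chains is given in \cite{GM}.

The hypothesis of Thm.~\ref{Main} cannot be dropped. Take $X=\R^2/\Z^2$ with the spin structure of trivial holonomy, $\nu=e_1\wedge e_2$, and the chain $(\nu,\nu,dt\wedge\nu)$. Then $R_{02}=-\frac14+\frac12=\frac14$ and $R_{13}=0$. Adding $R$ to $V$ changes $U_{03}$ by $\frac18\cd(\nu)$, so $\Ch_\Dirac-\INT=\frac18\int_Xp_1(x,x)\,\dd x>0$ on this chain.
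\end{remark}

\section{Iterated integrals}\label{SecIter}

For completeness, we show that \eqref{DefI} defines a functional on differential forms on the loop space; compare \cite[Lemma~4.2]{HL}.

Let $\gamma$ be a smooth loop. In the parallel frame $\uu$, vector fields along $\gamma$ are functions $[0,1]\to\R^n$, and $\beta_a=\vartheta''_a-\iota_{\dot\gamma}\vartheta'_a$ is a function $[0,1]\to\Lambda\R^n$. With $\mathrm{ev}_\tau$ denoting evaluation of vector fields at time $\tau$, the extended iterated integral is
\begin{equation}\label{Rho}
 \rho(\vartheta_1,\dots,\vartheta_N)_\gamma=\int_{0\le\tau_1\le\dots\le\tau_N\le1}\mathrm{ev}_{\tau_1}^*\beta_1(\tau_1)\wedge\dots\wedge\mathrm{ev}_{\tau_N}^*\beta_N(\tau_N)\,\dd\tau.
\end{equation}

\begin{remark}
The map $\rho$ of \cite{HL} is $(-1)^N$ times \eqref{Rho}. With that sign one has $\rho(dt)=-\rho(\emptyset)$, although $\tilde q(dt)=\tilde q(\emptyset)$, so one convention has to be adjusted. One may equally keep their $\rho$ and multiply both $\tilde q$ and $\Ch_\Dirac$ by $(-1)^N$. Thm.~\ref{Main} compares two numbers attached to one chain and is unaffected.
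\end{remark}

\begin{proposition}
If a finite linear combination $c$ of chains satisfies $\rho(c)=0$, then $\tilde q(c)=0$ almost everywhere with respect to $\WW$. In particular $\INT(c)=0$.
\end{proposition}

\begin{proof}
Fix a smooth loop $\gamma$. A step function $[0,1]\to\R^n$ is a bounded, almost everywhere limit of smooth functions supported in $(0,1)$. So $\rho(c)_\gamma$, computed by \eqref{Rho}, also vanishes on step functions.

Divide $[0,1]$ into $m$ equal intervals. The corresponding step functions form the space $(\R^n)^m$. Map its exterior algebra linearly to $\Cl_n$ by
\[
 \alpha_1\wedge\dots\wedge\alpha_m\longmapsto\cd(\alpha_1)\cdots\cd(\alpha_m),
\]
where $\alpha_i$ is a form on the $i$-th summand. If the $\tau_a$ lie in different intervals, the integrand of \eqref{Rho} is sent to $\cd(\beta_1(\tau_1))\cdots\cd(\beta_N(\tau_N))$. The remaining $\tau$ have volume $O(1/m)$, and there the image is bounded independently of $m$. Hence the image of \eqref{Rho} tends to $Q^N_1$ as $m\to\infty$, and so $\tilde q(c)=0$ along $\gamma$.

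Rounding corners extends this to piecewise smooth loops, and \S\ref{SecWiener}(b) extends it to $\WW$-almost all loops.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} T.~Ackermann and J.~Tolksdorf, \emph{The generalized Lichnerowicz formula and analysis of Dirac operators}, J.\ Reine Angew.\ Math.\ 471 (1996); arXiv:hep-th/9503153.

\bibitem{Atiyah} M.~F.~Atiyah, \emph{Circular symmetry and stationary-phase approximation}, Ast\'erisque 131 (1985).

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{BismutBook} J.-M.~Bismut, \emph{Large Deviations and the Malliavin Calculus}, Birkh\"auser, 1984.

\bibitem{Bismut} J.-M.~Bismut, \emph{Index theorem and equivariant cohomology on the loop space}, Comm.\ Math.\ Phys.\ 98 (1985), 213--237.

\bibitem{BG} S.~Boldt and B.~G\"uneysu, \emph{Feynman-Kac formula for perturbations of order $\le1$, and noncommutative geometry}, arXiv:2012.15551.

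\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull.\ Amer.\ Math.\ Soc.\ 83 (1977), 831--879.

\bibitem{Emery} M.~\'Emery, \emph{Stochastic Calculus in Manifolds}, Springer, 1989.

\bibitem{GNW} X.~Geng, H.~Ni and C.~Wang, \emph{Expected signature on a Riemannian manifold and its geometric implications}, arXiv:2407.13086.

\bibitem{Getzler} E.~Getzler, \emph{The Thom class of Mathai and Quillen and probability theory}, in: Stochastic Analysis and Applications (Lisbon, 1989), Birkh\"auser, 1991.

\bibitem{GJP} E.~Getzler, J.~D.~S.~Jones and S.~Petrack, \emph{Differential forms on loop spaces and the cyclic bar complex}, Topology 30 (1991), 339--371.

\bibitem{Gueneysu} B.~G\"uneysu, \emph{On the semimartingale property of Brownian bridges on complete manifolds}, ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.\ 16 (2019), 15--31.

\bibitem{GL} B.~G\"uneysu and M.~Ludewig, \emph{The Chern character of $\vartheta$-summable Fredholm modules over dg algebras and localization on loop space}, Adv.\ Math.\ 395 (2022); arXiv:1901.04721.

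\bibitem{GM} B.~G\"uneysu and J.~Miehe, \emph{Fermionic Dyson expansions and stochastic Duistermaat-Heckman localization on loop spaces}, arXiv:2410.14034.

\bibitem{HL} F.~Hanisch and M.~Ludewig, \emph{A rigorous construction of the supersymmetric path integral associated to a compact spin manifold}, Comm.\ Math.\ Phys.\ 391 (2022); arXiv:1709.10027.

\bibitem{Hsu} E.~P.~Hsu, \emph{Stochastic Analysis on Manifolds}, Amer.\ Math.\ Soc., 2002.

\bibitem{Survey} M.~Ludewig, \emph{Construction of the supersymmetric path integral: a survey}, arXiv:1910.13019.

\bibitem{Norris} J.~R.~Norris, \emph{A complete differential formalism for stochastic calculus in manifolds}, S\'eminaire de Probabilit\'es XXVI, Springer, 1992, 189--209.

\bibitem{VanLoan} C.~F.~Van Loan, \emph{Computing integrals involving the matrix exponential}, IEEE Trans.\ Automat.\ Control 23 (1978), 395--404.

\end{thebibliography}

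\end{document}
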